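\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{theorem1}{Theorem 1}
\newtheorem*{theorem2}{Theorem 2}
\newtheorem*{theorem3}{Theorem 3}
\newtheorem*{theorem4}{Theorem 4}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{df}[theorem]{\textsc{Definition}}
\numberwithin{equation}{section}

\newcommand{\add}{\operatorname{add}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cP}{\mathcal P}
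\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\tW}{\widetilde W}
\newcommand{\tS}{\widetilde S}

\begin{document}

\title[Derived equivalence classes of generalized WSA]{Derived equivalence classes of generalized weighted surface algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Skowro\'nski and Skowyrski proved that every weighted generalized triangulation algebra is derived equivalent to a weighted triangulation (surface) algebra, and Skowro\'nski conjectured the converse. We prove the converse for algebras with at least seven simple modules, in any characteristic, and show that it fails for six. For at least seven simple modules we also classify these algebras up to derived equivalence, assuming in characteristic $2$ that the border functions vanish. The proofs rest on a general result: every algebra derived equivalent to a periodic algebra of period $4$ is the endomorphism algebra of a two-term tilting complex over it.
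\end{abstract}

\maketitle

\section{Introduction and the main results}

We work over an algebraically closed field $K$. Apart from path algebras, their quotients $J(D)$ and dg algebras, all algebras are finite-dimensional and connected. They need not be basic. Modules are right modules, and paths are composed from left to right. A self-injective algebra $A$ is \emph{periodic} if $\Omega^d_{A^e}(A)\cong A$ as bimodules for some $d\geqslant1$, and the least such $d$ is its \emph{period}.

The basic examples of tame symmetric algebras of period $4$ are the weighted triangulation (or surface) algebras of Erdmann and Skowro\'nski \cite{ES1,ES3,ES4}; see also \cite{La}. This class is not closed under mutation \cite{HSS}. For this reason Skowro\'nski and Skowyrski \cite{SS} introduced the \emph{weighted generalized triangulation algebras}, whose quivers are glued from blocks of five types I--V. They proved that each such algebra $\Lambda$ is derived equivalent to a weighted triangulation algebra $\Lambda^\Delta$, and hence is tame, symmetric and periodic of period $4$. As in \cite{SS}, both classes include the socle deformations given by border functions, and exclude the singular disc, triangle, tetrahedral and spherical algebras.

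The introduction of \cite{SS} records Skowro\'nski's conjecture that the enlarged class is closed under mutation and contains every algebra derived equivalent to a weighted triangulation algebra. The closest results we know construct derived equivalences. Flips of triangulations give such equivalences, under various restrictions, by work of Ladkani \cite{La} and Demonet \cite{De}, and flips were related to mutations of quivers with potentials by Labardini-Fragoso \cite{LF}. The conjecture asks for more, namely control of all tilting complexes. Entire derived equivalence classes have been described for algebras of quaternion type \cite{Ho}, which have at most three simple modules, for contraction algebras \cite{Au}, which are silting-discrete, and for Brauer graph algebras \cite{AZ,OZ}. The structure theory of tame symmetric algebras of period $4$ in \cite{ES2,EHS} concerns $2$-regular and biregular Gabriel quivers, and mutation does not preserve these conditions.

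Our main result turns the theorem of \cite{SS} into a characterization.

\begin{theorem1}
Let $A$ be a basic algebra with at least seven simple modules. The following are equivalent.
\begin{enumerate}[(i)]
\item $A$ is derived equivalent to a weighted triangulation algebra.
\item $A$ is an iterated mutation of a weighted triangulation algebra.
\item $A$ is isomorphic to a weighted generalized triangulation algebra.
\end{enumerate}
If they hold, then up to isomorphism only finitely many basic algebras are derived equivalent to $A$, and all of them are iterated mutations of $A$.
\end{theorem1}

The classes themselves are described by simple numerical data.

\begin{theorem2}
Let $\Lambda_1,\Lambda_2$ be weighted generalized triangulation algebras with at least seven vertices. If they are derived equivalent, then
\begin{enumerate}[(i)]
\item they have the same number of vertices,
\item they have the same number of border vertices,
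\item $\Lambda_1^\Delta$ and $\Lambda_2^\Delta$ have the same multiset of weights of $g$-orbits.
\end{enumerate}
The converse holds if $\operatorname{char}K\neq2$, or if both border functions vanish.
\end{theorem2}

The bound in Theorem 1 cannot be lowered.

\begin{theorem3}
For every $m\geqslant2$ there is a basic algebra $H_m$ of dimension $36m$, with six simple modules, which is an iterated mutation of a weighted triangulation algebra but is not a weighted generalized triangulation algebra.
\end{theorem3}

We do not need to know whether all tilting complexes are connected by mutations. The following result, which assumes neither tameness nor symmetry, lets us avoid that question.

\begin{theorem4}
Let $A$ be a self-injective algebra with $\Omega^4_{A^e}(A)\cong A$. Then every algebra derived equivalent to $A$ is isomorphic to the endomorphism algebra of a two-term tilting complex over $A$.
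\end{theorem4}

We do not describe the classes with at most six simple modules, nor decide when two nonzero border functions in characteristic $2$ give the same class. We also leave aside the further suggestion in \cite{SS} concerning all tame symmetric algebras of period $4$.

Theorem 4 is proved in Section \ref{s:der}. In Section \ref{s:data} we attach an algebra to a triangulation with unrestricted weights, and in Section \ref{s:flip} we show that flips are mutations. Section \ref{s:gen} compares these algebras with those of \cite{SS}. Section \ref{s:pop} treats the edges which cannot be flipped. In Section \ref{s:lam} we find the endomorphism algebras of two-term tilting complexes. Theorems 1 and 2 are proved in Section \ref{s:proofs}, and Theorem 3 in Section \ref{s:six}.

\section{Derived equivalences of periodic algebras}\label{s:der}

Let $K^b(P_B)$ be the homotopy category of bounded complexes of finitely generated projective $B$-modules. By \cite{R1}, the algebras derived equivalent to $B$ are the endomorphism algebras of the tilting complexes in $K^b(P_B)$. If $B$ is symmetric, they are symmetric and share with $B$ its representation type, periodicity and period; see \cite[Section 2]{SS} for references.

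A complex is \emph{two-term} if it is concentrated in degrees $-1$ and $0$. We recall the following from \cite[Sections 2, 3 and 5]{AIR}.

\begin{prop}\label{air}
Let $B$ have $n$ simple modules, and let $Y$ be a minimal two-term complex in $K^b(P_B)$ with $\Hom(Y,Y[1])=0$.
\begin{enumerate}[(1)]
\item $Y^{-1}$ and $Y^0$ have no common nonzero direct summand.
\item Among such complexes, $Y$ is determined by its class in $K_0(K^b(P_B))$.
\item If $Y$ has $n$ nonisomorphic indecomposable summands, then they generate $K^b(P_B)$ and their classes form a basis of $K_0$. Two basic complexes of this kind which differ in exactly one summand are mutations of each other.
\end{enumerate}
\end{prop}

Let $B$ be symmetric, and let $e\neq0$ be an idempotent such that exactly one indecomposable projective module $P^\circ$ lies outside $\add(eB)$. Take a projective module $P$ having $P^\circ$ as a summand, a left $\add(eB)$-approximation $P\to V$ and a right $\add(eB)$-approximation $U\to P$. Put
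$$T^-=eB\oplus(P\to V),\qquad T^+=eB\oplus(U\to P),$$
with $eB$, $V$ and $U$ in degree $0$. These are tilting complexes, by \cite[Proposition 2.1]{Du} and its dual, and $\add T^\pm$ depends only on $P^\circ$. The basic algebra of $\End(T^-)$ is the \emph{mutation} of $B$ at $P^\circ$.

We call $Y$ \emph{two-term with respect to} a tilting complex $T$ if $\Hom(T,Y[i])=0=\Hom(Y,T[i+1])$ for all $i>0$. This means that an equivalence $K^b(P_B)\to K^b(P_{B'})$ sending $T$ to $B'$ sends $Y$ to a two-term complex.

\begin{lem}\label{sides}
Let $Y$ be a minimal two-term tilting complex. If $P^\circ$ is not a summand of $Y^0$, then $Y$ is two-term with respect to $T^-$. Otherwise $P^\circ$ is not a summand of $Y^{-1}$, and $Y$ is two-term with respect to $T^+$.
\end{lem}

\begin{proof}
In the first case, only $\Hom(T^-,Y[1])$ fails to vanish for degree reasons. Its elements are given by maps $P\to Y^0$. These factor through $P\to V$, so they are null-homotopic. The second case follows dually from Proposition \ref{air}(1).
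\end{proof}

We shall use a case of the derived Auslander--Iyama correspondence of Jasso and Muro \cite[Theorem A]{JM}, with $d=2$ and the regular bimodule.

\begin{theorem}\label{jm}
Let $A$ be a basic self-injective algebra with $\Omega^4_{A^e}(A)\cong A$. There is a dg algebra $\cA$ with $H^0(\cA)=A$ and $H^{-2}(\cA)\cong A$ as bimodules, such that $\cA$ is a $2$-cluster tilting object of its perfect derived category $\mathcal C$, and $\cA\cong\cA[2]$ in $\mathcal C$.
\end{theorem}

In particular $H^1(\cA)=0$, and every object of $\mathcal C$ is the cone of a morphism in $\add\cA$. It also follows that $H^*(\cA)=A[u^{\pm1}]$ for a central element $u$ of degree $-2$. The next proof lifts a tilting complex to $\mathcal C$, by an obstruction argument modelled on Rickard's lifting theorem \cite{R2}.

\begin{proof}[Proof of Theorem 4]
We may assume that $A$ is basic. Let $(X,\partial)$ be a bounded complex of finitely generated projective $A$-modules. Choose cofibrant dg $\cA$-modules $F^i\in\add\cA$ with $H^0(F^i)=X^i$. Let $(\cE,d)$ be the dg endomorphism algebra of $F=\bigoplus_iF^i[-i]$.

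Besides its degree, $\cE$ has a finite grading $\cE=\bigoplus_p\cE_p$ by \emph{width}, where $\cE_p$ consists of the maps sending the $i$-th summand to the $(i+p)$-th one for each $i$. The differential preserves width, and
$$H^*(\cE)=\Hom_A^\bullet(X,X)[u^{\pm1}],$$
with $\Hom^p_A(X,X)$ in width $p$ and degree $p$. A \emph{lift} of $X$ is an element $\omega=\sum_{p\geqslant1}\omega_p$ of degree $1$ such that $d\omega+\omega^2=0$ and $\omega_1$ represents $\partial$. Adding $\omega$ to the differential of $F$ gives an object $F_\omega$ of $\mathcal C$.

The width filtration yields a convergent multiplicative spectral sequence for $\Hom^*_{\mathcal C}(F_\omega,F_\omega)$. In width $p$ and total degree $j$, its second page is
\begin{equation}\label{page}
\Hom_{K^b(P_A)}(X,X[p])\quad\text{if }j\equiv p\!\!\pmod 2,\qquad 0\quad\text{otherwise}.
\end{equation}
The differential $d_r$ raises width by $r$ and degree by $1$. If \eqref{page} is concentrated in width $0$, we obtain
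\begin{equation}\label{ends}
\End_{\mathcal C}(F_\omega)\cong\End_{K^b(P_A)}(X)\text{ as algebras},\qquad\Hom_{\mathcal C}(F_\omega,F_\omega[1])=0.
\end{equation}

Now let $X$ be tilting. We construct a lift. Choose a cocycle $\omega_1$ representing $\partial$, and $\omega_2$ with $d\omega_2=-\omega_1^2$. For $\omega=\omega_1+\omega_2$, the element $R=d\omega+\omega^2$ lies in $\cE_{\geqslant3}$.

Suppose that $R\in\cE_{\geqslant p}$ with $p\geqslant3$. The identity $dR+[\omega,R]=0$, read in widths $p$ and $p+1$, shows that $R_p$ is a $d$-cocycle whose class commutes with $\partial$. Since $\Hom(X,X[p])=0$, we have $R_p=[\omega_1,h]+dh'$ for elements $h\in\cE_{p-1}$ and $h'\in\cE_p$ of degree $1$ with $dh=0$. Replace $\omega$ by $\omega-h-h'$. This keeps $\omega_1$ and moves $R$ into $\cE_{\geqslant p+1}$, because $2p-2\geqslant p+1$. After finitely many steps $R=0$. Thus we get an object $Z=F_\omega$ satisfying \eqref{ends}.

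Write $Z$ as the cone of a morphism in $\add\cA$. This presents $Z$ as a lift of a two-term complex $Y$. The spectral sequence for $Y$ lives in widths $-1,0,1$. Here $d_2=0$ by parity, and $d_r=0$ for $r\geqslant3$ by width. Since $\Hom_{\mathcal C}(Z,Z[1])=0$, it follows that $\Hom(Y,Y[\pm1])=0$. Hence \eqref{ends} applies to $Y$ as well, and $\End(Y)\cong\End_{\mathcal C}(Z)\cong\End(X)$. So $Y$ and $X$ have equally many nonisomorphic indecomposable summands, and $Y$ is tilting by Proposition \ref{air}(3).
\end{proof}

\section{Triangulation data and their algebras}\label{s:data}

A \emph{triangulation quiver} $(Q,f)$ is a connected $2$-regular quiver with a permutation $f$ of its arrows such that $f(y)$ starts where $y$ ends, and $f^3=1$. Let $\bar y$ be the other arrow with the same source as $y$, and put $g(y)=\overline{f(y)}$. The fixed points of $f$ are the \emph{border loops}. We write $n=|Q_0|$.

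Such a quiver describes a cell decomposition of a closed oriented surface $\Sigma$. The edges are the vertices of $Q$. The faces are the $f$-orbits, so they are triangles or monogons, and their corners are the arrows. The $0$-cells, called \emph{punctures}, are the $g$-orbits. We write $\cP$ for the set of punctures and $n_p$ for the valency of $p\in\cP$. We mark an \emph{orbifold point} inside each monogon. If $\Sigma$ has genus $\mathsf g$, with $\mathsf b$ orbifold points and $\mathsf p$ punctures, Euler's formula gives
\begin{equation}\label{euler}
n=6\mathsf g-6+2\mathsf b+3\mathsf p.
\end{equation}

A \emph{triangulation} of $\Sigma$ is a maximal system of essential, pairwise nonisotopic and noncrossing arcs which end at punctures and avoid the orbifold points. Each one defines a triangulation quiver. The two edges of a self-folded triangle are its \emph{radius} and its \emph{rim}. An edge which is not a radius can be \emph{flipped}, that is, replaced by the unique other arc completing the remaining edges to a triangulation. Any two triangulations of $\Sigma$ are connected by flips \cite[Section 4]{FST}. (In that paper a monogon is drawn as a pending arc.)

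\begin{lem}\label{comb}
Assume that $n\geqslant4$.
\begin{enumerate}[(1)]
\item If $(\mathsf g,\mathsf b,\mathsf p)=(0,1,3)$, then $\Sigma$ has a triangulation with valencies $5,3,2$. Otherwise it has one with all valencies at least $3$.
\item Every rim is a side of a triangle with three distinct edges, so it is based at a puncture of valency at least $4$. No edge has both ends at punctures of valency at most $2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Placing a new puncture in a triangle and joining it to the three corners keeps all valencies at least $3$. So we need only starting cases. If $\mathsf g\geqslant1$ or $\mathsf b\geqslant3$, start with $\mathsf p=1$. Let $\mathsf g=0$. For $\mathsf b=0$, take the tetrahedron. For $\mathsf b=2$, join two punctures by two edges, and put a monogon in each of the two digons, based at different punctures. This gives valencies $4,4$. For $\mathsf b=1$, replace one of these monogons by a puncture joined to both corners of its digon. This gives $5,3,2$, and subdividing a triangle at the puncture of valency $2$ settles $\mathsf p=4$.

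(2) If the other face at a rim is a monogon or is self-folded, then $n\leqslant3$. Consider an edge with both ends of valency at most $2$. It is not a radius, by the first claim. If it is a loop, then $n=1$. Otherwise the two adjacent triangles are glued along all their sides, and $n=3$.
\end{proof}

A \emph{datum} $D=(Q,f,m_\bullet,c_\bullet,b_\bullet)$ consists of a triangulation quiver with $n\geqslant4$, a weight $m_p\geqslant1$ and a parameter $c_p\in K^*$ for each puncture $p$, and a scalar $b_y\in K$ for each border loop $y$. We attach $b_y$ to the orbifold point, so that data can be flipped.

For an arrow $y$ in the orbit $p$, put $q_y=m_pn_p$, and let $B_y$ be the path $yg(y)g^2(y)\cdots$ of length $q_y$. The \emph{complement} $w^*$ of a nontrivial initial subpath $w$ of $B_y$ is defined by $ww^*=c_pB_y$ in $KQ$. The arrow $y$ is \emph{virtual} if $q_y=2$.

We also allow $q_y=1$. In that case $y$ is the loop at the radius of a self-folded triangle whose inner puncture has weight $1$. We call this triangle \emph{degenerate}, and its other two arrows \emph{special}.

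\begin{df}
Let $J=J(D)$ be the quotient of $KQ$ by the relations
$$R_y=f(y)f^2(y)-y^*\quad\text{if }f(y)\neq y,\qquad R_y=y^2-y^*-b_yyy^*\quad\text{if }f(y)=y.$$
Let $\mm$ be the ideal, of $KQ$ or of $J$, generated by the arrows which are not special. We call $D$ \emph{finite} if $\mm^L=\mm^{L+1}$ in $J$ for some $L$, and then put $\Lambda(D)=J/\mm^L$.
\end{df}

These are the commutativity relations of \cite[Definition 6.1]{SS}, where the border function has the value $b_yc_p$. We write $P_i$ for $e_iJ$ or $e_i\Lambda(D)$. A path from $i$ to $j$ acts by left multiplication as a map $P_j\to P_i$.

Consider a degenerate triangle with radius $k$, rim $u$ and special arrows $\alpha\colon k\to u$ and $\gamma\colon u\to k$. It gives a relation $\alpha\gamma=ce_k$ with $c\neq0$. All relations not of this form lie in $\mm$, because by Lemma \ref{comb}(2) a $g$-orbit containing a special arrow contains at least two arrows which are not special. Thus $J/\mm$ has a factor $M_2(K)\times K$ for each degenerate triangle, and a factor $K$ for each remaining vertex.

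It follows that $\Lambda(D)$ is finite-dimensional, with radical $\mm$ and $n$ simple modules. The module $P_i$ is indecomposable unless $i$ is the rim $u$ of a degenerate triangle, in which case $P_u=P_k\oplus P_u^\circ$ with $P_u^\circ$ indecomposable. The classes $[P_i]$ form a basis of $K_0(K^b(P_{\Lambda(D)}))$, which we identify with $\ZZ^{Q_0}$. Nonbasic algebras are used for self-folded triangles in the same way in \cite{De}.

\begin{lem}\label{syz}
Let $D$ be finite, and let $k$ be a vertex which is not the radius of a degenerate triangle. Let $y_1,y_2$ be the arrows starting at $k$, and write the two relations starting at $k$ as $y_1r_{1j}+y_2r_{2j}$, $j=1,2$. Then the solutions of $y_1z_1+y_2z_2=0$ in $\Lambda(D)$, with $z_i\in P_{t(y_i)}$, are generated by the two columns of $(r_{ij})$. The dual statement holds for the arrows ending at $k$.
\end{lem}

\begin{proof}
Let $I\subseteq KQ$ be generated by the $R_y$. For large $L$, a lift of $y_1z_1+y_2z_2$ lies in $e_k(I+\mm^{L+1})$. This space is contained in the sum of $y_1(I+\mm^L)$, $y_2(I+\mm^L)$ and the right ideal generated by the two relations. Now compare the coefficients of $y_1$ and $y_2$.
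\end{proof}

Finally, give $\ZZ^{\cP}$ the symmetric form with an orthogonal basis $(\mathbf e_p)$ satisfying $\langle\mathbf e_p,\mathbf e_p\rangle=m_p$. Define a linear map $\iota\colon\ZZ^{Q_0}\to\ZZ^{\cP}$ by $\iota[P_i]=\mathbf e_p+\mathbf e_{p'}$, where $p,p'$ are the ends of the edge $i$. Its coordinates are denoted by $\iota_p$.

\section{Flips and mutations}\label{s:flip}

Let $k$ be an edge of a datum $D$ which is not a radius. Let $D'$ be the flip of $D$ at $k$, and put $J'=J(D')$ and $e=1-e_k$. An \emph{angle} is a nontrivial path along a $g$-cycle whose endpoints differ from $k$ and whose inner vertices all equal $k$. Angles are the corners left after deleting $k$. We may therefore identify the angles of $D$ and of $D'$, and the $g$-cycles are the same cyclic words in angles on both sides. In particular, the complement of an angle is the same word in $D$ and in $D'$.

We define modules $U,V\in\add(eJ)$ and maps
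\begin{equation}\label{maps}
P_k\xrightarrow{\ \bc\ }V\xrightarrow{\ \bM\ }U\xrightarrow{\ \ba\ }P_k,\qquad \bM\bc=0,\quad \ba\bM=0,\quad \bN:=\bc\ba,
\end{equation}
where the entries of $\bM$ and $\bN$ are expressions in angles. We also define a row $\ba'$ and a column $\bc'$ over $J'$ such that
\begin{equation}\label{maps2}
\bc'\ba'=\bM,\qquad\ba'\bN=0,\qquad\bN\bc'=0\qquad\text{in }J'.
\end{equation}

\smallskip
\emph{Case A: there is no loop at $k$.} The two triangles at $k$ consist of arrows $\alpha_i\colon k\to u_i$, $\beta_i\colon u_i\to v_i$ and $\gamma_i\colon v_i\to k$, for $i=1,2$. The vertices $u_i,v_i$ need not be distinct. The angles in these triangles are $\beta_1,\beta_2$, $\delta_1=\gamma_1\alpha_2$ and $\delta_2=\gamma_2\alpha_1$. Put $U=P_{u_1}\oplus P_{u_2}$, $V=P_{v_1}\oplus P_{v_2}$ and
$$\ba=(\alpha_1,\alpha_2),\quad\bc=\binom{\gamma_1}{\gamma_2},\quad
\bM=\begin{pmatrix}\beta_1&-\delta_2^*\\-\delta_1^*&\beta_2\end{pmatrix},\quad
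\bN=\begin{pmatrix}\beta_1^*&\delta_1\\\delta_2&\beta_2^*\end{pmatrix}.$$
Then \eqref{maps} restates the six relations of the two triangles.

The new triangles are $(\alpha_1'\ \delta_1\ \gamma_2')$ and $(\alpha_2'\ \delta_2\ \gamma_1')$, with $\alpha_i'\colon k\to v_i$, $\gamma_i'\colon u_i\to k$ and $\beta_i=\gamma_i'\alpha_i'$. For $\ba'=(\alpha_1',-\alpha_2')$ and $\bc'=\binom{\gamma_1'}{-\gamma_2'}$, formula \eqref{maps2} restates their six relations.

\smallskip
\emph{Case B: there is a border loop $\epsilon$ at $k$.} The triangle at $k$ consists of $\alpha\colon k\to u$, $\beta\colon u\to v$ and $\gamma\colon v\to k$, and we have the angles $\beta$ and $\delta=\gamma\epsilon\alpha$. Put
$$b=b_\epsilon,\qquad S=\beta^*,\qquad W=\delta^*,\qquad\tS=S+b\delta,\qquad\tW=W+b\beta.$$
The relations $R_\beta$, $R_\gamma$, $R_\alpha$ and $R_\epsilon-bR_\gamma\gamma$ read
\begin{equation}\label{border}
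\gamma\alpha=S,\qquad\alpha\beta=\epsilon\alpha W,\qquad\beta\gamma=W\gamma\epsilon,\qquad\epsilon^2=\alpha\tW\gamma.
\end{equation}
They give $S\beta=\delta W$ and $\beta S=W\delta$, and therefore
\begin{equation}\label{ident}
S\tW=\tS W,\qquad\delta\tW=\tS\beta,\qquad\tW SW=WS\tW.
\end{equation}
So \eqref{maps} holds for $U=P_u^2$, $V=P_v^2$ and
$$\ba=(\alpha,\epsilon\alpha),\quad\bc=\binom{\gamma}{\gamma\epsilon},\quad
\bM=\begin{pmatrix}\tW SW&-\beta\\-\beta&W\end{pmatrix},\quad
\bN=\begin{pmatrix}S&\delta\\\delta&S\tW S\end{pmatrix}.$$

The datum $D'$ has a triangle $(\alpha'\ \delta\ \gamma')$ and a border loop $\epsilon'$, with $\beta=\gamma'\epsilon'\alpha'$. Its relations are
\begin{equation}\label{border2}
\gamma'\alpha'=W,\qquad\alpha'\delta=\epsilon'\alpha'S,\qquad\delta\gamma'=S\gamma'\epsilon',\qquad\epsilon'^2=\alpha'\tS\gamma'.
\end{equation}
The same calculation gives \eqref{maps2} for $\ba'=(\epsilon'\alpha',-\alpha')$ and $\bc'=\binom{\gamma'\epsilon'}{-\gamma'}$.

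\smallskip
In both cases let $T_k$ be the two-term complex $\bc\colon P_k\to V$, and put $T=eJ\oplus T_k$. Let $\jmath\colon V\to T_k$ be the inclusion and $\pi\colon T_k\to U$ the map induced by $\bM$. In the homotopy category we have
\begin{equation}\label{maps3}
\pi\jmath=\bM,\qquad\jmath\,\bN=0,\qquad\bN\pi=0.
\end{equation}

\begin{lem}\label{hom}
There is a homomorphism $\Phi\colon J'\to\End_{K^b(P_J)}(T)$ which sends the $e_i$ to the projections, each angle to itself, $\ba'$ to $\jmath$ and $\bc'$ to $\pi$. It restricts to an isomorphism $eJ'e\cong eJe$.
\end{lem}

\begin{proof}
In Case A the conditions prescribe $\Phi$ on all arrows. By \eqref{maps3} it preserves angles, hence their complements, and the six new relations hold. The other relations involve only angles and are common to $D$ and $D'$.

In Case B put $H=\left(\begin{smallmatrix}0&-1\\-S\tW&0\end{smallmatrix}\right)$, so that $H\bc=-\bc\epsilon$. Let $\Phi(\epsilon')$ be the chain map with components $-\epsilon$ on $P_k$ and $H$ on $V$. Let $\Phi(\alpha')=-\jmath\binom01$, and let $\Phi(\gamma')$ be induced by the row $(\beta,-W)$. Then $\Phi(\ba')=\jmath$ and $\Phi(\bc')=\pi$. By \eqref{maps3}, angles are preserved and the first three relations in \eqref{border2} hold. By \eqref{ident}, the chain map $\Phi(\epsilon'^2-\alpha'\tS\gamma')$ has components
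$$\epsilon^2=h\bc\quad\text{and}\quad\begin{pmatrix}S\tW&0\\\delta\tW&0\end{pmatrix}=\bc h,\qquad\text{where }h=(\alpha\tW,0).$$
So it is null-homotopic.

The last relation in \eqref{border} removes all subpaths $\epsilon^2$. Hence, in both cases, $eJe$ is generated by idempotents and angles, and so is $eJ'e$. The construction applied to the reverse flip gives the inverse of $eJ'e\to eJe$.
\end{proof}

\begin{prop}\label{flip}
Assume that $D$ is finite and $B=\Lambda(D)$ is symmetric. Regard \eqref{maps} and $T$ over $B$. Then $\bc$ is a left and $\ba$ a right $\add(eB)$-approximation, $D'$ is finite, and $\Phi$ induces an isomorphism $\Lambda(D')\cong\End_{K^b(P_B)}(T)$. In particular, the basic algebra of $\Lambda(D')$ is a mutation of $B$.
\end{prop}

\begin{proof}
The approximation properties follow by removing subpaths $\epsilon^2$. Also $B/BeB$ is $K$ in Case A and $K[\epsilon]/(\epsilon^2)$ in Case B. So exactly one indecomposable projective lies outside $\add(eB)$, and it occurs once in $P_k$. We divide the rest into four steps.

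\smallskip
\emph{Step 1: exactness.} We claim the following.
\begin{enumerate}[(a)]
\item The kernel of $\ba$ is the image of $\bM$.
\item If $P$ is projective and $h\colon V\to P$ satisfies $h\bc=0$, then $h$ factors through $\bM$.
\item If $P\in\add(eB)$ and $h\colon U\to P$ satisfies $h\bM=0$, then $h$ factors through $\bN$.
\end{enumerate}
In Case A, (a) and (b) are Lemma \ref{syz}. In Case B, suppose that $\alpha z_1+\epsilon\alpha z_2=0$. That lemma gives $w_1,w_2$ with
$$z_1=\beta w_1-\tW\gamma w_2,\qquad\alpha z_2=-\alpha Ww_1+\epsilon w_2.$$
Applied to the second equation, it gives $z_2+Ww_1=\beta w_3-\tW\gamma w_4$ and $w_2=\alpha Ww_3-\epsilon w_4$. Using $\beta\gamma=W\gamma\epsilon$, we get
$$\binom{z_1}{z_2}=\binom{\beta}{-W}\bigl(w_1+(\gamma+b\gamma\epsilon)w_4\bigr)-\binom{\tW SW}{-\beta}w_3.$$
This proves (a). The same calculation with all products reversed proves (b).

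For (c), note that $h$ vanishes on the kernel of $\ba$. As $P$ is injective, $h=h'\ba$ for some $h'\colon P_k\to P$, and $h'$ factors through $\bc$.

\smallskip
\emph{Step 2: $J'\to\End_{K^b(P_B)}(T)$ is surjective.} Its image contains $eBe$. Every map $eB\to T_k$ factors through $\jmath$. By (b), every map $T_k\to eB$ factors through $\pi$.

Consider an endomorphism of $T_k$. Subtracting a combination of $1$ and, in Case B, $\Phi(\epsilon')$, we may assume that its component on $P_k$ lies in $BeB$. This component then factors through $\bc$, so a homotopy makes it zero. The endomorphism now factors through $V$, and hence lies in the image.

\smallskip
\emph{Step 3: comparison of the ideals.} Identify $eJe=eJ'e$, and let $\nn$ be the ideal of this algebra generated by the angles which are not special arrows. These angles are the same for $D$ and $D'$, because the degenerate triangles not containing $k$ are the same. By Lemma \ref{comb}(2), an angle of length at least $2$ contains an arrow which is not special. So $\nn$ lies in both $\mm$ and the corresponding ideal $\mm'$ of $J'$.

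Angles have length at most $3$, and removing $\epsilon^2$ does not decrease the number of nonspecial arrows in a path. Therefore
$$\mm^{3L+4}\subseteq J\nn^LJ,\qquad\mm'^{\,3L+4}\subseteq J'\nn^LJ'\qquad\text{for all }L.$$
By the second inclusion, our surjection factors through $C=J'/\mm'^{\,L}$ for all large $L$. By the first, the kernel $e\mm^{3L+4}e$ of $eJe\to eBe$ vanishes in $C$. Thus $eCe\to eBe$ is bijective.

\smallskip
\emph{Step 4: $\Phi$ is injective on $C$.} An element of $eCe_k$ has the form $h\bc'$ for a row $h$ over $eCe=eBe$. If its image is zero, then $h\bM=0$. By (c) we have $h=h'\bN$, so $h\bc'=0$ by \eqref{maps2}. Hence $\Phi$ is injective on $eC$.

An element of $e_kC$ has the form $\lambda e_k+\lambda'\epsilon'+\ba'z$, where $z$ is a column over $eC$ and the middle term is absent in Case A. Suppose that its image is zero. The component on $P_k$ shows that $\lambda e_k-\lambda'\epsilon\in BeB$, so $\lambda=\lambda'=0$. Then $\jmath\,\Phi(z)=0$, and $\Phi(z)=\bc t$ for some $t\colon T\to P_k$. By (b), $t$ factors through $\add(eB)$, and hence through $\ba$. Thus $\Phi(z)=\bN\Phi(z')$ for some column $z'$ over $eC$. Injectivity on $eC$ gives $z=\bN z'$, so $\ba'z=0$.

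We have shown that $J'/\mm'^{\,L}\cong\End(T)$ for all large $L$, as required.
\end{proof}

Adding up the ends of two opposite sides of the quadrilateral in Case A, or of the digon in Case B, we find
\begin{equation}\label{iota}
\iota[P_k]+\iota'[P'_k]=\iota[U]=\iota[V],
\end{equation}
where primes refer to $D'$.

\section{Weighted generalized triangulation algebras}\label{s:gen}

Let $D$ have no degenerate triangle. The restrictions on weights in \cite[Section 4]{SS} require $q_y\geqslant3$ when $\bar y$ is virtual, and $q_y\geqslant4$ when $\bar y$ is a virtual loop. They hold by Lemma \ref{comb}(2). The \emph{weighted triangulation algebra} of $D$ is the quotient of $J(D)$ by the paths
\begin{equation}\label{zero}
y\,f(y)\,g(f(y))\qquad\text{and}\qquad g^{-1}(y)\,y\,f(y),
\end{equation}
for all arrows $y$ except those for which $\bar y$ is virtual, or $f(\bar y)$ is virtual and the orbit of $\bar y$ has weight $1$ and length $3$. This is \cite[Definition 6.1]{SS}, with the last family of relations reindexed. The following is due to Erdmann and Skowro\'nski \cite{ES1,ES3,ES4}. We use it in the form of \cite[Theorem 6.2 and Proposition 6.3]{SS}, where \eqref{cartan} is read off from the basis.

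\begin{theorem}\label{es}
A weighted triangulation algebra $\Lambda$ other than a singular disc, triangle, tetrahedral or spherical algebra is symmetric, tame of infinite type, and periodic of period $4$. Its radical is generated by the arrows, and
\begin{equation}\label{cartan}
\dim_Ke_i\Lambda e_j=\langle\iota[P_i],\iota[P_j]\rangle.
\end{equation}
\end{theorem}

The excluded algebras have at most three vertices, or six vertices and all weights $1$. We call a datum \emph{large} if $n\geqslant7$, or if $(\mathsf g,\mathsf b,\mathsf p)=(0,0,4)$ and some weight exceeds $1$. This property is preserved by flips.

\begin{theorem}\label{large}
Every large datum $D$ is finite. The algebra $\Lambda(D)$ is symmetric, tame of infinite type and periodic of period $4$, and it satisfies \eqref{cartan}. If $D$ has no degenerate triangle, then $\Lambda(D)$ is the weighted triangulation algebra of $D$.
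\end{theorem}

\begin{proof}
Suppose first that all valencies are at least $3$, and let $\Lambda=KQ/I$ be the weighted triangulation algebra. The ideal $I$ is admissible. Since $\Lambda$ is symmetric and $\Omega^4S_i\cong S_i$ for its simple modules, Auslander--Reiten duality gives
$$\dim\Ext^2(S_i,S_j)=\dim\underline{\Hom}(S_j,\Omega^3S_i)=\dim\Ext^1(S_j,S_i).$$
So $I/(\mm I+I\mm)$ has dimension $|Q_1|$. The $|Q_1|$ elements $R_y$ are linearly independent modulo $\mm^3$, because the path $f(y)f^2(y)$ occurs only in $R_y$. They therefore span $I/(\mm I+I\mm)$. By iteration, $I$ is generated by the $R_y$ and $\mm^L$ for every large $L$. Thus $D$ is finite and $\Lambda(D)=\Lambda$.

By Lemma \ref{comb}(1), every large datum arises by flips from one of this kind. Proposition \ref{flip} carries finiteness and the derived invariants along each flip. Formula \eqref{cartan} is carried along by \eqref{iota}, since $[T_k]=[V]-[P_k]$ and dimensions of morphism spaces between summands of a tilting complex are given by the Euler form.

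If there is no degenerate triangle, the weighted triangulation algebra is a quotient of $\Lambda(D)$. Both satisfy \eqref{cartan}, so they coincide.
\end{proof}

\begin{lem}\label{param}
Let $D$ be large.
\begin{enumerate}[(1)]
\item $\Lambda(D)\cong\Lambda(Q,f,m_\bullet,1,b'_\bullet)$ for some $b'_\bullet$, which is zero if $b_\bullet$ is.
\item If $\operatorname{char}K\neq2$ and all valencies are at least $3$, then $\Lambda(D)\cong\Lambda(Q,f,m_\bullet,c_\bullet,0)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $r=\prod_pm_p$, choose $\kappa_p$ with $\kappa_p^{m_p}=c_p^{-1}$, and let $\lambda\in K^*$. We look for scalars $t_y\in K^*$ whose product is $\lambda^{3r}$ on each triangle, $\lambda^r$ on each monogon, and $\lambda^{3r/m_p}\kappa_p$ on each puncture $p$. The substitution $y\mapsto t_yy$ then changes every $c_p$ to $1$ and rescales the $b_y$.

The arrows are the edges of a connected bipartite graph on the faces and punctures. Using a spanning tree, we see that the $t_y$ exist as soon as the two total products agree, that is, if
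$$\lambda^{r(2n-3\sum_p1/m_p)}=\prod_p\kappa_p.$$
For $n\geqslant7$, formula \eqref{euler} gives $2n-3\mathsf p=n-6+6\mathsf g+2\mathsf b>0$. So the exponent is a positive integer. The same is true in the other large case, and a suitable $\lambda$ exists.

(2) This is known from \cite[Section 8]{ES1}, and the argument is short. For a border loop $\epsilon$, the relations \eqref{zero} give $\epsilon^2g(\epsilon)=0=g^{-1}(\epsilon)\epsilon^2$. Hence $\epsilon^3=\epsilon\epsilon^*$ and $\epsilon^4=0$. Substituting $\epsilon-\frac12b_\epsilon\epsilon^2$ for every border loop $\epsilon$ changes no $y^*$, and the square of this element is $\epsilon^*$. We obtain a surjection $\Lambda(Q,f,m_\bullet,c_\bullet,0)\to\Lambda(D)$ between algebras of equal dimension.
\end{proof}

We now recall what we need from \cite{SS}. A weighted generalized triangulation algebra $\Gamma$ is specified by a gluing $(Q,*)$ of blocks, with weights, parameters and a border function. Blocks of types I, II and III are monogons, triangles with distinct edges, and self-folded triangles. Blocks of types IV and V have two outlets and one outlet, respectively. Weights and parameters are given on the $g$-orbits of a subquiver $Q^*$, in which each block of type IV or V is reduced to a triangle. They must satisfy $q_y\geqslant2$ and the two restrictions above.

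The datum $D^\Delta$ of $\Gamma^\Delta$ is obtained as follows \cite[Section 6]{SS}. Each block of type IV becomes a digon containing a puncture of valency $2$, with inner edges $c_i,d_i$. Each block of type V becomes a monogon containing two punctures, one incident with the edges $x_{2j},y_{2j}$ and the other with $x_{1j},y_{1j},x_{2j}$. The new punctures have weight and parameter $1$. The remaining punctures correspond to the $g$-orbits of $Q^*$.

The defining relations of $\Gamma$ enter our proofs only through the following result of \cite[Section 7]{SS}.

\begin{theorem}\label{ss}
The algebra $\Gamma$ is obtained from $\Gamma^\Delta$ by passing twice to the endomorphism algebra of a two-term tilting complex. The first complex replaces all $P_{c_i}$ and $P_{x_{2j}}$, and the second replaces all $P_{x_{1j}}$. In each case $P_x$ is replaced by the cone of the unique arrow of the Gabriel quiver ending at $x$, and the source of this arrow is not among the replaced vertices.
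\end{theorem}

\begin{prop}\label{ident2}
\begin{enumerate}[(1)]
\item Suppose that $D^\Delta$ is large. Let $D$ be obtained from it by flipping all $c_i$ and $x_{2j}$, and then all $x_{1j}$. Then $\Gamma$ is the basic algebra of $\Lambda(D)$. No triangle of $D$ has three sides which are rims of degenerate triangles.
\item For every datum $D$ with $n\geqslant7$, the basic algebra of $\Lambda(D)$ is a weighted generalized triangulation algebra.
\end{enumerate}
\end{prop}

\begin{proof}
(1) In either step of Theorem \ref{ss}, the arrows remain left approximations if we replace only some of the listed projectives. So every partial replacement is a two-term tilting complex \cite[Proposition 2.1]{Du}. By Proposition \ref{air}(3), replacing the projectives one at a time is a sequence of mutations. These are left mutations, since each new summand is the cone of a map out of the old one. By Proposition \ref{flip} they correspond to the stated flips.

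In $D$, a block of type IV has become a triangle with one degenerate triangle attached. A block of type V has become a triangle with two attached. There are no other degenerate triangles.

(2) By Lemma \ref{param}(1) we may assume that all parameters are $1$. Every degenerate triangle is attached to a triangle with distinct edges. No triangle carries three of them, since then $n=6$. Replace each triangle carrying one or two of them, together with these, by a block of type IV or V. This gives a gluing $(Q,*)$, whose $g$-orbits correspond to the punctures not inside degenerate triangles. We keep their weights and the border function.

An orbit is shorter in $Q^*$ than in $D$ only if its puncture is the base of a degenerate triangle. Such an orbit still has length at least $3$, and at least $4$ if it also passes through a block of type III. So the restrictions on weights follow from Lemma \ref{comb}(2). The construction in (1), applied to the resulting algebra $\Gamma$, returns $D$.
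\end{proof}

\section{Mutation at a radius}\label{s:pop}

A radius cannot be flipped, and we need one further operation. It is a counterpart, for arbitrary weights, of the popping theorem of Labardini-Fragoso \cite{LF}. It suffices to perform it in one triangulation for each puncture.

Assume that $n\geqslant7$ and $\mathsf p\geqslant2$, and fix a puncture $o$. Apply Lemma \ref{comb}(1) to the surface in which $o$ is forgotten. Choose an edge, incident with the puncture of valency $2$ if there is one. Widen this edge to a digon, place $o$ inside, and join it to both corners by edges $k$ and $u$. In the resulting datum $D^\flat$, the corners of the digon lie at punctures of valency at least $4$, and all punctures other than $o$ have valency at least $3$.

Let $D$ be the flip of $D^\flat$ at $u$. It has a self-folded triangle with radius $k$, rim $u$ and inner puncture $o$. The \emph{pop} of $D$ at $k$ is the datum $D'$ obtained by changing $c_o$ to $-c_o$. Write $B=\Lambda(D)$, $e=1-e_k$, $m=m_o$ and $c=c_o$. If $i,j$ are the sides of the digon, the two triangles inside it are
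$$u\xrightarrow{\ \gamma\ }k\xrightarrow{\ \epsilon\ }k\xrightarrow{\ \alpha\ }u,\qquad
j\xrightarrow{\ \eta\ }u\xrightarrow{\ \theta\ }i\xrightarrow{\ \tau\ }j.$$

\begin{prop}\label{pop}
The maps $\gamma\colon P_k\to P_u$ and $\alpha\colon P_u\to P_k$ are a left and a right $\add(eB)$-approximation. Let $T_k$ be the cone of $\gamma$, and put $T=eB\oplus T_k$. There is an isomorphism $\Lambda(D')\cong\End(T)$ sending the vertex idempotents to the projections, and $\alpha$ to the inclusion $P_u\to T_k$.
\end{prop}

For $m\geqslant2$ this is a mutation. For $m=1$ the map $\gamma$ splits, so $T$ is a projective generator and we get a Morita equivalence.

\begin{proof}
Put $\delta=\gamma\alpha$, $\sigma=\eta\delta\theta$ and $W=\delta^*=\theta\sigma^*\eta$. The relations of the two triangles are
\begin{gather*}
\alpha\gamma=c\epsilon^{m-1},\qquad\gamma\epsilon=W\gamma,\qquad\epsilon\alpha=\alpha W,\\
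\eta\theta=\tau^*,\qquad\theta\tau=\delta\theta\sigma^*,\qquad\tau\eta=\sigma^*\eta\delta.
\end{gather*}
They give the approximation properties and $\delta W=W\delta$. Define
$$\delta'=\delta-cW^{m-1},\qquad\tau'=\tau-c\sigma^*(\tau^*\sigma^*)^{m-1},$$
$$\sigma'=\eta\delta'\theta=\sigma-c\tau^*(\sigma^*\tau^*)^{m-1}.$$
Direct substitution shows that
\begin{equation}\label{popid}
\delta'\gamma=0,\qquad\delta'W=W\delta',\qquad\theta\tau'=\delta'\theta\sigma^*,\qquad\tau'\eta=\sigma^*\eta\delta'.
\end{equation}

Call the arrows outside the two triangles \emph{outer}. The elements $\sigma^*$, $\tau^*$ and $y^*$, for $y$ outer, are scalar multiples of words in $\sigma$, $\tau$ and outer arrows. We claim that their values in $B$ do not change when $\sigma,\tau$ are replaced by $\sigma',\tau'$.

Let $y_i,y_j$ be the outer arrows ending at $i,j$. The $g$-cycles contain $y_j\sigma f(y_i)$ and $y_i\tau f(y_j)$. By Proposition \ref{flip} we may compute in $\Lambda(D^\flat)$, where $\sigma$ and $\tau$ are paths of length $2$. By Theorem \ref{large} this is a weighted triangulation algebra. Only the two arrows at $o$ can be virtual, and the other arrows of their triangles lie in orbits of length at least $4$. So both paths \eqref{zero} vanish for every outer arrow $y$. Since $\sigma^*$ and $\tau^*$ have length at least $2$ in $D^\flat$, we get
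$$y_i\sigma^*=\sigma^*f(y_j)=0,\qquad y_j\tau^*=\tau^*f(y_i)=0.$$
Thus each of $\sigma'-\sigma$ and $\tau'-\tau$ is killed by either neighbouring outer arrow. In the words under consideration, every occurrence of $\sigma$ or $\tau$ has such a neighbour, again because the valencies are at least $4$. This proves the claim.

Define $\Phi\colon KQ\to\End(T)$ as follows. It fixes $\eta$, $\theta$ and the outer arrows, and sends $\tau$ to $\tau'$. It sends $\alpha$ to the inclusion $P_u\to T_k$, and $\gamma$ to the map $T_k\to P_u$ induced by $\delta'$. It sends $\epsilon$ to the chain map $(\epsilon,W)$. Then $\Phi(\delta)=\delta'$ and $\Phi(\sigma)=\sigma'$. By the claim, $\Phi$ fixes $\sigma^*$, $\tau^*$, $W$ and all $y^*$ with $y$ outer. With \eqref{popid}, this verifies every relation of $D'$ except $R_\epsilon$. Finally,
$$\Phi(\alpha\gamma+c\epsilon^{m-1})=(c\epsilon^{m-1},\delta)=(\alpha\gamma,\gamma\alpha)$$
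is null-homotopic.

All nonspecial arrows go to the radical of $\End(T)$. Indeed, their images have radical components, except for $\alpha$ when $m\geqslant2$, and that map joins nonisomorphic indecomposables. Hence $\Phi$ factors through $\Lambda(D')$.

We show that $\Phi$ is surjective. Its image contains $\delta$ and $\tau$, so it contains $eBe$. Maps $eB\to T_k$ factor through $\Phi(\alpha)$. Maps $T_k\to eB$ form the space $Z=\{h\in eBe_u:h\gamma=0\}$, and we claim that $Z=eBe_u\delta'$. If $m=1$, then $h=-c^{-1}h\delta'$ for $h\in Z$. If $m\geqslant2$, the dual part of Lemma \ref{syz} gives
$$h=w_1\alpha-w_2W,\qquad w_2\gamma=cw_1\epsilon^{m-2},$$
with $w_1\in eBe_k$ and $w_2\in eBe_u$. Write $w_1=w\gamma$. Then $h_1=cwW^{m-2}-w_2$ lies in $Z$, and $h=w\delta'+h_1W$. Since $W$ is nilpotent and commutes with $\delta'$, iteration proves the claim. An endomorphism of $T_k$ factors through $P_u$ after subtracting a polynomial in $\Phi(\epsilon)$, as in Step 2 of Proposition \ref{flip}. So $\Phi$ is onto.

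If $p$ is the base of the rim, then $\iota[P_k]=\mathbf e_p+\mathbf e_o$ and $\iota[T_k]=\mathbf e_p-\mathbf e_o$. No other edge meets $o$. By \eqref{cartan}, the algebras $\End(T)$ and $\Lambda(D')$ have the same dimension, and $\Phi$ is an isomorphism.
\end{proof}

\section{Two-term tilting complexes and laminations}\label{s:lam}

In this section $n\geqslant7$. For a two-term tilting complex $Y$ over $\Lambda(D)$, let $C(Y)\subseteq\RR^{Q_0}$ be the cone of strictly positive combinations of the classes of its indecomposable summands. It is open by Proposition \ref{air}(3). For a flip or a pop at $k$, define
\begin{equation}\label{trop}
\mu_k(x)=x-2x_k[P_k]+\max(x_k,0)[U]+\min(x_k,0)[V],
\end{equation}
where $U=V=P_u$ for a pop. By \eqref{iota}, a flip preserves all the numbers $\iota_p(x)$. A pop changes the sign of $\iota_o(x)$ and preserves the others.

\begin{lem}\label{transport}
Let $D'$ be a flip or a pop of $D$ at $k$. For every two-term tilting complex $Y$ over $\Lambda(D)$ there is one, $Y'$, over $\Lambda(D')$ with $\End(Y')\cong\End(Y)$ and $C(Y')=\mu_k(C(Y))$.
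\end{lem}

\begin{proof}
For a pop of weight $1$, use the Morita equivalence. In all other cases we are in the situation of Lemma \ref{sides} with $P=P_k$, and $x_k$ is the coefficient of $[P^\circ]$ in $x$. We take $Y$ minimal.

Propositions \ref{flip} and \ref{pop} give an equivalence sending $T^-$ to $\Lambda(D')$, summand by summand. Apply them also to the reverse move. This gives an equivalence from $K^b(P_{\Lambda(D')})$ to $K^b(P_{\Lambda(D)})$ which sends $P_i'$ to $P_i$ for $i\neq k$, and $P'_k$ to the complex given by the right approximation $U\to P_k$. Its inverse sends $T^+$ to $\Lambda(D')$.

If $P^\circ$ is not a summand of $Y^0$, then $x_k\leqslant0$ on $C(Y)$. We use the first equivalence, which sends $[P_k]$ to $[V]-[P'_k]$. Otherwise $x_k\geqslant0$ on $C(Y)$, and we use the second, which sends $[P_k]$ to $[U]-[P'_k]$. In either case the image of $Y$ is two-term by Lemma \ref{sides}, and the map on $C(Y)$ is \eqref{trop}.
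\end{proof}

We next interpret \eqref{trop} by shear coordinates, following \cite[Section 3.1]{FG}. Regard the punctures and orbifold points as holes. An integral \emph{lamination} is a finite system of disjoint essential simple curves, with positive integer multiplicities, each either closed and nonperipheral or joining holes. A direction of spiralling is chosen at each hole that is met. For an ideal triangulation with vertices at all the holes, the following hold.
\begin{enumerate}[(L1)]
\item Shear coordinates are additive over curves, and give a bijection from laminations to integer vectors indexed by the edges.
\item The sum of the coordinates over the edge ends at a hole is the number of curve ends there, with a sign given by the direction of spiralling.
\item An edge which spirals in the same direction at both ends has, up to sign, the corresponding unit vector as its coordinates.
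\item A flip at $k$ negates $x_k$, adds $\max(x_k,0)$ to two opposite sides of the quadrilateral, and adds $\min(x_k,0)$ to the other two.
\end{enumerate}
Coordinates are computed in the universal cover, so the contributions in (L4) add up when sides coincide. We orient $\Sigma$ so that the first pair in (L4) is $u_1,u_2$.

Given one of our triangulations, add a radius in each monogon and give it the coordinate $0$. By (L1) and (L2), $\ZZ^{Q_0}$ then parametrizes the laminations with no end at an orbifold point. In Case A, rule (L4) is \eqref{trop}. A flip in Case B is the flip of $k$ followed by the flip of the added radius. After the first of these, the added radius has coordinate $x_k$. Each of the two adds $\max(x_k,0)$ to $u$ and $\min(x_k,0)$ to $v$. At the end, the new rim has coordinate $-x_k$ and the new radius has coordinate $0$. This is \eqref{trop} again.

The next lemma is a version of Yurikusa's density theorem \cite{Y1,Y2}, and the proof by Dehn twists is his. We include it because our coordinates differ from his at self-folded triangles.

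\begin{lem}\label{dense}
Let $C\subseteq\RR^{Q_0}$ be a nonempty open cone on which the $\iota_p$ are all positive or all negative. Then some sequence of flips takes some integer vector of $C$ to a vector whose coordinates are all positive or all negative.
\end{lem}

\begin{proof}
Take an integer vector $x\in C$. Write its lamination as $L_0+\sum_ja_j\ell_j$, where $L_0$ consists of arcs and the $\ell_j$ are distinct closed curves. By (L2), all arcs spiral in the same direction. Extend the arcs of $L_0$ to a triangulation $\mathcal T$, viewed as a lamination spiralling in that direction.

Each $\ell_j$ has a positive intersection number $i_j$ with $\mathcal T$, since the faces contain no essential nonperipheral closed curve. Put $r=\prod_ji_j$. Let $\varphi$ be the product over $j$ of the $(ra_j/i_j)$-th powers of the Dehn twists along $\ell_j$. It fixes $L_0$.

Represent curves by reduced paths in the dual graph of the original triangulation. Applying $\varphi^N$ inserts $Nra_j/i_j$ turns around $\ell_j$ at each crossing with $\ell_j$. The cancellation at each junction is bounded independently of $N$. Indeed, in the universal cover of this graph, distinct lifts of the $\ell_j$ share no end with each other or with a spiral. So $\varphi^N(\mathcal T)$ has the coordinates of $Nr\sum_ja_j\ell_j$, up to a bounded error.

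The lamination $NrL_0+\varphi^N(\mathcal T)$ therefore has coordinates $Nrx+O(1)$, and these lie in $C$ for large $N$. Its curves are exactly the edges of $\varphi^N(\mathcal T)$. Flip to this triangulation and apply (L3), where all signs agree by (L2).
\end{proof}

\begin{theorem}\label{class}
Let $D$ be a datum with $n\geqslant7$. An algebra is derived equivalent to $\Lambda(D)$ if and only if it is Morita equivalent to $\Lambda(D')$ for a datum $D'$ obtained from $D$ by flips and pops.
\end{theorem}

\begin{proof}
Sufficiency follows from Propositions \ref{flip} and \ref{pop}. Conversely, let $A$ be derived equivalent to $\Lambda(D)$. By Theorem \ref{large} and Theorem 4, $A\cong\End(Y)$ for a two-term tilting complex $Y$. Choose $x\in C(Y)$ with all $\iota_p(x)\neq0$. We move $D$, $Y$ and $x$ together, using Lemma \ref{transport}.

If $\mathsf p\geqslant2$, then for each puncture $o$ with $\iota_o(x)<0$ we flip to the triangulation of Section \ref{s:pop} and pop. This makes all $\iota_p(x)$ positive. If $\mathsf p=1$, there is only one sign. In either case Lemma \ref{dense} applies to an open subcone of the current cone $C(Y)$.

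After further flips we reach $D'$ and $Y'$ such that $C(Y')$ contains an integer vector with all coordinates positive or all negative. This vector is the class of an additive generator of $\add Y'$. It is also the class of a projective generator, or of the shift of one. By Proposition \ref{air}(2), $\add Y'$ is $\add\Lambda(D')$ or $\add\Lambda(D')[1]$. Hence $A\cong\End(Y')$ is Morita equivalent to $\Lambda(D')$.
\end{proof}

\section{Proofs of Theorems 1 and 2}\label{s:proofs}

\begin{proof}[Proof of Theorem 1]
Propositions \ref{ident2}(1) and \ref{flip} show that (iii) implies (ii), and (ii) clearly implies (i). Assume (i). By Theorem \ref{large}, the weighted triangulation algebra is $\Lambda(D)$ for a datum with $n\geqslant7$. By Theorem \ref{class}, $A$ is the basic algebra of some $\Lambda(D')$. So (iii) holds by Proposition \ref{ident2}(2).

For the last assertion, apply Theorem \ref{class} to $D'$. Each flip or pop is a mutation or a Morita equivalence. Only finitely many data occur up to isomorphism, since $n$, the weights and the scalars $b_y$ are fixed, while the parameters change only by signs.
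\end{proof}

For Theorem 2 we recover the weights from the Cartan matrix. The graph formed by the edges of a triangulation is connected and has a closed walk of odd length. So the image of $\iota$ is the lattice
$$L(m_\bullet)=\Bigl\{z\in\ZZ^{\cP}:\ \sum_pz_p\text{ is even}\Bigr\}.$$
By \eqref{cartan}, this is the quotient of $K_0(K^b(P_\Lambda))$ by the radical of the Euler form. Its isometry class is therefore a derived invariant, and it depends only on the Cartan matrix.

\begin{lem}\label{lattice}
The isometry class of $L(m_\bullet)$ determines the multiset of weights.
\end{lem}

\begin{proof}
Suppose that one lattice arises from two orthogonal bases $(\mathbf e_q)$ and $(\mathbf e'_p)$, with weights $m_q$ and $m'_p$. Both bases have $\mathsf p$ elements, and the determinant gives $\prod m_q=\prod m'_p$. It therefore suffices to match $\mathsf p-1$ of the weights.

Write $\mathbf e'_p=\sum_qa_{pq}\mathbf e_q$ and $\mathbf e_q=\sum_pa'_{qp}\mathbf e'_p$. Then $a_{pq}m_q=a'_{qp}m'_p$, and the numbers $w_{pq}=a_{pq}a'_{qp}$ form a doubly stochastic matrix. If the two bases span the same lattice, this is a permutation matrix, and the weights agree.

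Assume that they do not. Our lattice contains all $2\mathbf e'_p$ and all $\mathbf e'_p-\mathbf e'_{p'}$. So there is a nonempty set $E$ of even size such that, for every $p$, we have $a_{pq}\in\frac12+\ZZ$ for $q\in E$ and $a_{pq}\in\ZZ$ otherwise. Define $E'$ in the same way from $a'$.

Fix $q\in E$. Then $w_{pq}$ is a positive odd multiple of $\frac14$ for $p\in E'$, and a positive multiple of $\frac12$ for $p\notin E'$. These numbers sum to $1$, so $(\mathsf p,|E'|)$ is $(2,2)$, $(3,2)$ or $(4,4)$. By symmetry $|E|=|E'|$. In the first case some $w_{pq}$ equals $\frac14$. In the other two, $w_{pq}=\frac14$ on all of $E'\times E$. Since $w_{pq}=\frac14$ forces $m_q=m'_p$, at least $\mathsf p-1$ weights are matched.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Let $D_1,D_2$ be the data of $\Lambda_1^\Delta,\Lambda_2^\Delta$, with $\mathsf b_1,\mathsf b_2$ border loops. Suppose that the algebras are derived equivalent. Then (i) is clear, and (iii) follows from Lemma \ref{lattice}.

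For (ii), flip $D_2$ until all valencies are at least $3$. Its quiver is then the Gabriel quiver of $\Lambda(D_2)$, and all its loops are border loops. So exactly $\mathsf b_2$ simple modules have self-extensions. By Theorem \ref{class}, this algebra is Morita equivalent to some $\Lambda(D')$ with $\mathsf b_1$ border loops. Each border vertex of $D'$ gives a quotient $K[\epsilon]/(\epsilon^2)$, and hence a simple module with a self-extension. Thus $\mathsf b_1\leqslant\mathsf b_2$, and equality follows by symmetry.

Conversely, assume (i)--(iii). By \eqref{euler} the two surfaces have the same genus. There is then an orientation-preserving homeomorphism between them which matches the orbifold points, and the punctures together with their weights. Flip both data to one triangulation with all valencies at least $3$. Under the stated hypothesis, Lemma \ref{param} shows that both resulting algebras are isomorphic to $\Lambda(Q,f,m_\bullet,1,0)$.
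\end{proof}

\section{Algebras with six simple modules}\label{s:six}

Let $\Sigma$ be the sphere with no orbifold points and with four punctures $p,o_1,o_2,o_3$ of weights $m,1,1,1$, where $m\geqslant2$. Take all parameters equal to $1$. Let $D$ be the triangulation consisting of three self-folded triangles based at $p$, one around each $o_j$, and the triangle formed by their rims. This datum is large. Let $H_m$ be the basic algebra of $\Lambda(D)$.

\begin{proof}[Proof of Theorem 3]
The datum $D$ is connected by flips to the tetrahedron. By Theorem \ref{large} and Proposition \ref{flip}, $H_m$ is an iterated mutation of a weighted triangulation algebra. The map $\iota$ sends its indecomposable projectives to the six vectors $\mathbf e_p\pm\mathbf e_{o_j}$. So each row of its Cartan matrix has $m+1$ on the diagonal, one entry $m-1$ and four entries $m$. In particular $\dim_KH_m=36m$.

Suppose that a weighted generalized triangulation algebra $\Gamma$ has this Cartan matrix. By Lemma \ref{lattice}, the weights of $\Gamma^\Delta$ are $m,1,1,1$. Formula \eqref{euler} gives $\mathsf g=\mathsf b=0$, so its datum is large. By Proposition \ref{ident2}(1), $\Gamma$ is the basic algebra of $\Lambda(D')$ for a datum $D'$ on $\Sigma$ in which no triangle carries three degenerate triangles.

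The image under $\iota$ of an indecomposable projective $\Lambda(D')$-module is either a sum of two basis vectors, possibly equal, or a difference $\mathbf e_{p'}-\mathbf e_o$ with $o$ inside a degenerate triangle. Its squared length must be $m+1$. This leaves the vectors $\mathbf e_p\pm\mathbf e_{o_j}$ and, for $m=3$, the vectors $2\mathbf e_{o_j}$. The latter have only even inner products, whereas for $m=3$ each row contains an entry $3$. So they do not occur.

The six images are distinct, because no entry off the diagonal equals $m+1$. Hence all three vectors $\mathbf e_p-\mathbf e_{o_j}$ occur, and $D'$ has three degenerate triangles. There are four triangles altogether, so the fourth carries all three. This contradiction completes the proof.
\end{proof}

\begin{rem}
In $\Lambda(D)$ the three loops lie in $\mm^2$, and the relations impose no linear condition on the arrows of the central triangle. Each of these arrows splits into four arrows of the Gabriel quiver of $H_m$, which is therefore $2$-regular. By \cite{ES2}, a representation-infinite tame symmetric algebra of period $4$ with such a quiver on at least three vertices is either socle equivalent to a weighted surface algebra or a higher tetrahedral algebra. The Cartan matrix excludes the first possibility for $H_m$. Thus $H_m$ is a higher tetrahedral algebra. It comes from the one configuration of degenerate triangles, for $n\geqslant4$, which the blocks of types IV and V do not cover.
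\end{rem}

\end{document}
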